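\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Breakdown at bounded amplitude in hyperbolic systems with nonlocal terms of order less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lax proved that compressive data for a genuinely nonlinear pair of conservation laws develop infinite gradients. For nonlocal perturbations which lose derivatives, results of this kind have been obtained for the scalar Burgers equation. We prove such a result for every strictly hyperbolic, genuinely nonlinear system with a full set of Riemann invariants, and for perturbations of any order $\alpha<1$. The kernel needs no sign, symmetry or smoothness. If a Riemann invariant drops by a large multiple of $h^{1-\alpha}\log(1/h)$ over a distance $h$, the solution breaks down at bounded amplitude, and no H\"older continuous weak solution exists beyond an explicit time. The exponent $1-\alpha$ is optimal. In particular we obtain gradient blow-up with bounded density in the one-dimensional Euler--Riesz system with pressure, for attractive and repulsive forces and all $0<\alpha<1$.
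\end{abstract}

\section{Introduction}

The Euler--Riesz system describes a gas whose particles interact through the potential $|x|^{-\alpha}$. In one dimension it reads
\begin{equation}\label{er}
\rho_t+(\rho u)_x=0,\qquad u_t+uu_x+\frac{p(\rho)_x}{\rho}=c_K|D|^{\alpha-1}\rho_x,\qquad p(\rho)=\rho^\gamma .
\end{equation}
Here $\gamma\ge1$ and $0<\alpha<1$. The force is attractive for $c_K>0$ and repulsive for $c_K<0$. This is one instance of a system of the form
\begin{equation}\label{sys}
U_t+F(U)_x=\cL[B(U)]+g(U),\qquad x\in\R,
\end{equation}
where $F,B,g$ are smooth maps from an open set $\mathcal D\subset\R^n$ to $\R^n$ and
\begin{equation}\label{ker}
\cL f(x)=\int_\R k(z)\big(f(x+z)-f(x)\big)\,dz,\qquad |k(z)|\le K|z|^{-1-\alpha},\qquad 0<\alpha<1 .
\end{equation}
The kernel $k$ is any measurable matrix-valued function obeying this bound. Multiples of $\operatorname{sgn}(z)|z|^{-1-\alpha}$ give the Riesz force, and multiples of $|z|^{-1-\alpha}$ give fractional viscosity. Whitham's dispersion is included, with $\alpha=1/2$.

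When the right-hand side of \eqref{sys} vanishes, the formation of singularities is classical, see Lax \cite{lax} and John \cite{john}. Local sources were treated by B\"arlin \cite{barlin}. These proofs follow the gradient along characteristics. They do not extend to \eqref{ker}, because the equation for $U_x$ then contains derivatives of $U$ of order $1+\alpha$.

For the scalar Burgers equation there are several ways around this difficulty. Fractional dissipation was treated in \cite{adv,ddl,kns}, and weak dispersion in \cite{ccg,hur,bnr}. Oh and Pasqualotto \cite{op} constructed gradient blow-up at bounded amplitude for dispersive and dissipative perturbations of every order $\alpha<1$. For $\alpha\ge2/3$ their data form a set of positive codimension.

Less is known for systems. Choi and Jeong \cite{cj} proved that \eqref{er} is locally well posed, and obtained breakdown by virial arguments. In one dimension their breakdown result covers only repulsive forces with $\gamma\le1+\alpha$, and it does not identify the quantity which blows up. To our knowledge it has remained open whether shocks form in \eqref{er} for all $\alpha<1$ and, more generally, whether Lax's theorem survives perturbations \eqref{ker}. We answer both questions.

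Our structural hypothesis is the following.

\medskip\noindent
{\bf (H)} There are an open box $\mathcal O\subset\R^n$ and a smooth diffeomorphism $\Phi$ of $\mathcal O$ onto an open subset of $\mathcal D$, with inverse $W=(w_1,\dots,w_n)$, such that $r_i=\partial\Phi/\partial w_i$ is an eigenvector of $F'$ for each $i$. The corresponding eigenvalues $\lambda_i$ are distinct at every point, and $\partial\lambda_i/\partial w_i>0$.

\medskip
A box is a product of intervals. For $n=2$, (H) is the setting of \cite{lax}. It holds near every state at which the system is strictly hyperbolic and both fields are genuinely nonlinear. We write $w_i(t,x)$ for $w_i(U(t,x))$, and we say that $U$ takes values in a box $Q\subset\mathcal O$ if it takes values in $\Phi(Q)$.

\begin{defi}
A H\"older solution on $[0,T]$ is a continuous map $U$ from $[0,T]\times\R$ into a compact subset of $\mathcal D$ which solves \eqref{sys} in the sense of distributions and satisfies $|U(t,x)-U(t,y)|\le N|x-y|^\beta$ for some $N<\infty$ and some $\beta>0$.
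\end{defi}

Since $\cL$ maps test functions into $L^1$, the term $\cL[B(U)]$ is a well-defined distribution. Classical solutions with bounded gradient and relatively compact range are H\"older solutions. No constant in the statements below depends on $N$ or $\beta$.

\begin{theo}\label{main}
Assume (H). Let $Q_0,Q\subset\mathcal O$ be compact boxes with $Q_0\subset\operatorname{int}Q$. There exist $T_0\in(0,1]$ and $C_0$ such that every H\"older solution on $[0,T]$, $T\le T_0$, whose initial data take values in $Q_0$ has the following properties.
\begin{itemize}
\item[(i)] It takes values in $Q$, and for all $i,t,x$,
\[
\inf w_i(0,\cdot)-C_0t^{1-\alpha}\le w_i(t,x)\le\sup w_i(0,\cdot)+C_0t^{1-\alpha}.
\]
\item[(ii)] For all $i$, $x$ and $0<h\le1/2$,
\[
w_i(0,x)-w_i(0,x+h)\le C_0\Big(\frac hT+h^{1-\alpha}\log\frac1h\Big).
\]
\end{itemize}
\end{theo}

\begin{cor}\label{break}
In the setting of Theorem \ref{main} there is $C_1$ with the following property. Suppose that the initial data take values in $Q_0$ and that, for some $i$, $x$ and $0<h\le1/2$,
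\begin{equation}\label{crit}
m:=w_i(0,x)-w_i(0,x+h)\ge C_1h^{1-\alpha}\log\frac1h .
\end{equation}
Then there is no H\"older solution on $[0,C_1h/m]$, and every H\"older solution on a shorter interval $[0,T]$ takes values in $Q$.
\end{cor}

Condition \eqref{crit} involves the data at two points only. With strict inequality, it is open in the uniform norm. The amplitude need not be small. Theorem \ref{main} rests on a regularity estimate.

\begin{theo}\label{reg}
Assume (H) and let $Q\subset\mathcal O$ be a compact box. There is $C$ such that every H\"older solution on $[0,T]$ with values in $Q$ satisfies
\[
|U(t,x+h)-U(t,x)|\le C\Big(\frac h{d(t)}+h^{1-\alpha}\Big),\qquad d(t):=\min\{t,T-t,1\},
\]
for all $0<t<T$, $x\in\R$ and $h>0$.
\end{theo}

The exponent $1-\alpha$ cannot be increased in either theorem. Indeed, there are travelling waves whose crest is a cusp of exact order $|x|^{1-\alpha}$, see \cite{ew} for the Whitham equation and \cite{hx} for the fractional KdV equation. The restriction $\alpha<1$ is also necessary, since smooth periodic solutions of $u_t+uu_x=-|D|u$ are global \cite{kns}. We do not know whether the logarithm in \eqref{crit} is needed. Systems without a full set of Riemann invariants, such as non-isentropic gas dynamics, are not covered.

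For a general kernel we make no claim of local solvability. For \eqref{er} a local theory is available, and we obtain gradient blow-up. Put $w_\pm=u\pm P(\rho)$, where $P(\rho)=\frac{2\sqrt\gamma}{\gamma-1}\rho^{(\gamma-1)/2}$ if $\gamma>1$ and $P(\rho)=\log\rho$ if $\gamma=1$.

\begin{cor}\label{riesz}
Let $0<\alpha<1$, $\gamma\ge1$ and $c_K\in\R$. Let $(\bar\rho,\bar u)$ be smooth, $2\pi$-periodic and nonconstant, with $\bar\rho>0$. If $\gamma>1$, assume also that $\min\bar w_+>\max\bar w_-$. There exist $\eps>0$, $C$ and $N_0$ such that the following holds for every integer $N\ge N_0$. If smooth $2\pi$-periodic data are within $\eps$ of $(\bar\rho(Nx),\bar u(Nx))$ in the uniform norm, then the smooth solution of \eqref{er} has lifespan $T^*\le C/N$, and
\[
C^{-1}\le\rho\le C,\quad |u|\le C\quad\mbox{on }[0,T^*),\qquad \int_0^{T^*}\|(\rho_x,u_x)(t)\|_{L^\infty}\,dt=\infty .
\]
\end{cor}

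The strategy is explained in Section 2. Section 3 derives two balance laws for the mollified solution. In Section 4 we integrate them around a characteristic and prove Theorem \ref{reg}. Theorem \ref{main} and Corollary \ref{riesz} are proved in Section 5.

\section{Outline of the argument}

We recall Lax's proof. For a smooth solution of the unperturbed system there are positive functions $A$ and $\kappa$ of $U$ such that $\zeta=\partial_xw_i/A$ solves $\dot\zeta=-\kappa\zeta^2$ along $i$-characteristics. So existence for a time $\tau$ into the future bounds $\partial_xw_i$ from below by $-C/\tau$. Existence for a time $\tau$ into the past bounds it from above by $C/\tau$.

We replace derivatives by increments. An increment of size $b$ over a distance $h$ should break, in one direction of time or the other, within a time of order $h/b$. During that time the nonlocal term changes the increment by about $(h/b)\,h^{-\alpha}b=h^{1-\alpha}$. This is negligible when $b\gg h^{1-\alpha}$.

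To make this precise we mollify the solution at a scale $\ell\ll h$. The resulting commutator is too rough to be estimated along a single characteristic, so we integrate over a thin region adjacent to one. This device is due to Dafermos \cite{daf}, who used it for continuous solutions of scalar balance laws; see also \cite{cmp}. With a triangular region it becomes the usual proof of semiconcavity for Hamilton--Jacobi equations \cite{cs}. The additional point for systems is that, in the coordinate $dy=A\,dx$, the other wave families contribute only cubic errors.

From now on $s:=1-\alpha$, and we fix compact boxes $Q\subset\operatorname{int}Q'$, $Q'\subset\mathcal O$. We choose $\delta_0\in(0,1]$ so that the closed $\delta_0$-neighbourhood of $\Phi(Q)$ lies in $\Phi(Q')$. Smooth functions are Lipschitz on $\Phi(Q')$, and increments of $U$ and $W(U)$ are comparable there. The constants $C$, $c$, and those implicit in $O(\cdot)$, depend only on $F,B,g,K,\alpha,\Phi$ and the boxes. We set
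\[
\omega(t,h):=\sup_{|x-y|\le h}|U(t,x)-U(t,y)|,\qquad
\Delta_hf(x):=\frac1h\int_x^{x+h}f-\frac1h\int_{x-h}^xf .
\]
By subadditivity, $\omega(t,h')\le2(h'/h)\,\omega(t,h)$ for $h'\ge h$.

The first of the two main steps replaces the Riccati equation.

\begin{prop}\label{key}
Let $U$ be a H\"older solution with values in $Q$ on a time interval $J$ of length $\tau$. Let $0<\ell\le h\le1$, and put $a=\sup_{t\in J}\omega(t,\ell)$ and $b=\sup_{t\in J}\omega(t,h)$. Assume $b\le\delta_0$, and set
\[
\mathcal B:=\frac h\tau+a+b^2+\frac\tau h\Big(a^2+\frac{h^2}{\ell^2}\,b\,(b^2+h^s)\Big).
\]
Then, for every $i$, we have $\Delta_hw_i\ge-C\mathcal B$ at the initial time of $J$ and $\Delta_hw_i\le C\mathcal B$ at the final time of $J$.
\end{prop}

Iterating this proposition gives Theorem \ref{reg}. That theorem in turn yields the second step, which says that Riemann invariants are almost transported.

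\begin{prop}\label{transport}
Let $U$ be a H\"older solution with values in $Q$ on an interval with endpoints $t_1,t_2$, taken in either order, and let $\sigma=|t_2-t_1|\le1$. For every $i$ and $x$ there is $x'$ such that
\[
|x-x'|\le C\sigma,\qquad |w_i(t_1,x)-w_i(t_2,x')|\le C\sigma^s .
\]
\end{prop}

Part (i) of Theorem \ref{main} follows from Proposition \ref{transport}. For part (ii) we show that, if it failed, two characteristics of a Lipschitz field would have to meet.

Corollary \ref{break} follows from Theorem \ref{main}. Take $C_1\ge4C_0$ so large that $C_1h/m\le h^\alpha/\log(1/h)$ is at most $T_0$. This is possible because $m$ is bounded, so that \eqref{crit} forces $h\to0$ as $C_1\to\infty$. A solution on $[0,C_1h/m]$ would give $m\le m/4+m/4$ by (ii). The last assertion of the corollary is (i).

\section{Balance laws for the mollified solution}

Splitting the integral in \eqref{ker} at $|z|=r$, we get, for bounded Lipschitz $f$ and every $r>0$,
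\begin{equation}\label{interp}
\|\cL f\|_\infty\le C\big(r^s\|f'\|_\infty+r^{-\alpha}\|f\|_\infty\big).
\end{equation}
Fix a smooth $\varphi\ge0$ with integral one, supported in $[-1,1]$. Let $\varphi_\ell=\ell^{-1}\varphi(\cdot/\ell)$, and denote convolution in $x$ by $f_\ell=\varphi_\ell*f$. The commutator bound in the next lemma is of the type used in \cite{cet}.

\begin{lem}\label{moll}
Let $U$ be a H\"older solution with values in $Q$, let $\ell\le1$, and suppose $\omega=\omega(t,\ell)\le\delta_0$ for $t\in J$. Then $V:=U_\ell$ is $C^1$ on $J\times\R$, takes values in $Q'$, and satisfies
\[
V_t+F(V)_x=E:=R_x+S,\qquad R:=F(V)-F(U)_\ell,\quad S:=\cL[B(U)_\ell]+g(U)_\ell .
\]
Moreover,
\begin{equation}\label{mollest}
\begin{gathered}
|V-U|\le\omega,\qquad |V_x|\le C\frac\omega\ell,\qquad |R|+\ell|R_x|\le C\omega^2,\\
|S|\le C\ell^{-\alpha},\qquad |S_x|\le C\omega\,\ell^{-1-\alpha}.
\end{gathered}
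\end{equation}
\end{lem}
\proof
Convolution commutes with $\cL$, so $V_t=-\partial_xF(U)_\ell+S$. The right-hand side is continuous by dominated convergence. The first two bounds are standard.

The points $V(x)$ and $U(x-z)$, $|z|\le\ell$, lie in the closed ball of radius $\omega$ about $U(x)$. This ball is contained in $\Phi(Q')$. Hence
\[
Z(x,z):=F(U(x-z))-F(V(x))-F'(V(x))\big(U(x-z)-V(x)\big)=O(\omega^2).
\]
Since $R=-\int\varphi_\ell(z)Z\,dz$ and $R_x=-\int\varphi_\ell'(z)Z\,dz$, the third bound follows.

Finally, $|\partial_x^jB(U)_\ell|+|\partial_x^jg(U)_\ell|\le C\omega\ell^{-j}$ for $j=1,2$. We apply \eqref{interp} with $r=\ell$ to $B(U)_\ell$ and to its derivative. \qed

The following weight is Lax's when $n=2$. For larger $n$ its existence is a known property of rich systems \cite[Chapter 12]{serre}, and we include the short proof. Here $\partial_j=\partial/\partial w_j$.

\begin{lem}\label{weight}
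For each $i$ there is a smooth function $A_i>0$ on $\mathcal O$ such that $(\lambda_j-\lambda_i)\partial_jA_i=A_i\partial_j\lambda_i$ for all $j\ne i$.
\end{lem}
\proof
We have $\partial_i(F\circ\Phi)=\lambda_ir_i$ and $\partial_jr_i=\partial_ir_j$. Equality of the mixed derivatives of $F\circ\Phi$ gives, for $j\ne i$,
\[
\partial_jr_i=\Gamma_{ij}r_i+\Gamma_{ji}r_j,\qquad \Gamma_{ij}:=\frac{\partial_j\lambda_i}{\lambda_j-\lambda_i}.
\]
For distinct $i,j,l$, the $r_i$-component of $\partial_l\partial_jr_i$ is therefore $\partial_l\Gamma_{ij}+\Gamma_{ij}\Gamma_{il}$. This must be symmetric in $j$ and $l$, so $\partial_l\Gamma_{ij}=\partial_j\Gamma_{il}$. As $\mathcal O$ is a box, we can solve $\partial_j\log A_i=\Gamma_{ij}$, $j\ne i$, with $w_i$ as a parameter. \qed

Fix $i$. We write $v=w_i(V)$, and we let $\lambda$, $A$ and $\kappa$ denote $\lambda_i$, $A_i$ and $A_i\partial_i\lambda_i$ evaluated at $V$. By (H), both $A$ and $\kappa$ lie between two positive constants. The symbol $\nabla$ denotes the gradient with respect to $U$.

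Since $\nabla w_j\cdot r_l=\delta_{jl}$, the vector $\nabla w_j$ is a left eigenvector of $F'$. Thus each $w_j(V)$ is transported with speed $\lambda_j$ and source $\nabla w_j\cdot E$. The chain rule gives
\[
A_t+(\lambda A)_x=\sum_j\big[(\lambda_i-\lambda_j)\partial_jA_i+A_i\partial_j\lambda_i\big]\partial_xw_j(V)+\nabla A_i\cdot E,
\]
and by Lemma \ref{weight} only the term $j=i$ remains in the sum. We obtain
\begin{align}
v_t+\lambda v_x&=G:=\nabla w_i(V)\cdot E,\label{law1}\\
A_t+(\lambda A)_x&=\kappa v_x+\nabla A_i(V)\cdot E.\label{law2}
\end{align}
A characteristic will mean a solution of $\dot X=\lambda(t,X)$. The speed $\lambda$ is bounded and Lipschitz in $x$, so characteristics exist on all of $J$ and do not meet.

\section{The one-sided estimate and regularity}

\noindent{\bf Proof of Proposition \ref{key}.}
Put $q=h/\ell\ge1$. Since $a\le b$, \eqref{mollest} gives, on $J\times\R$,
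\begin{equation}\label{qb}
\begin{gathered}
|V_x|\le\frac{Cqb}h,\qquad |R|\le Ca^2,\qquad |R_x|\le\frac{Cqb^2}h,\\
|S|\le Cqh^{s-1},\qquad |S_x|\le Cq^2bh^{s-2}.
\end{gathered}
\end{equation}
Also, $V$ varies by $O(b)$ on intervals of length $O(h)$.

Let $t_0$ be either endpoint of $J$, let $x_0\in\R$, and let $X$ be the characteristic through $(t_0,x_0)$. Define
\[
y(t,x):=\int_{X(t)}^xA(t,x')\,dx',\qquad \pi(t,x):=v(t,x)-v(t,X(t)),
\]
and $\kappa_0(t):=\kappa(t,X(t))$. The map $(t,x)\mapsto(t,y)$ is a $C^1$ change of variables, and $|y|$ is comparable to $|x-X(t)|$.

We work in the region $|y|\le Ch$. There $\kappa-\kappa_0=O(b)$, so \eqref{law2} and \eqref{qb} yield
\[
y_t+\lambda y_x=\int_{X(t)}^x\big(\kappa v_x+\nabla A_i\cdot E\big)\,dx'=\kappa_0\pi+O\big(q(b^2+h^s)\big).
\]
Let $\tilde v$ and $\tilde\pi$ denote $v$ and $\pi$ as functions of $(t,y)$. Since $\tilde v_y=\tilde\pi_y=O(qb/h)$, equation \eqref{law1} becomes
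\begin{equation}\label{burgers}
\tilde v_t+\kappa_0\tilde\pi\tilde\pi_y=\nabla w_i\cdot R_x+\nabla w_i\cdot S+O\big(q^2b(b^2+h^s)/h\big).
\end{equation}

Set $A_0=A(t_0,x_0)$ and $r(t)=A_0h(1-|t-t_0|/\tau)$, and consider
\[
I(t):=\int_0^{r(t)}\tilde v\,dy-\int_{-r(t)}^0\tilde v\,dy .
\]
Let $x_\pm(t)$ be the points at which $y=\pm r(t)$, and put $\pi_\pm=\pi(t,x_\pm(t))$. We estimate the contribution of the two source terms in \eqref{burgers} to $\dot I$.

For the first, integration by parts gives
\[
\int_0^r\nabla w_i\cdot R_x\,dy=\int_X^{x_+}A\,\nabla w_i\cdot R_x\,dx=O(a^2+qba^2)=O(a^2+qb^3),
\]
and the same holds on $[-r,0]$. For the second, \eqref{qb} shows that $\nabla w_i\cdot S$ has Lipschitz constant $O(q^2bh^{s-2})$. Its integrals over $[0,r]$ and $[-r,0]$ therefore differ by $O(q^2bh^s)$.

Consequently, with $e:=a^2+q^2b(b^2+h^s)$,
\[
\dot I=\dot r(\pi_+-\pi_-)-\frac{\kappa_0}2(\pi_+^2+\pi_-^2)+O(e)\le\frac{\dot r^2}{\kappa_0}+Ce\le C\Big(\frac{h^2}{\tau^2}+e\Big).
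\]
The function $I$ vanishes at the other endpoint of $J$. Hence $I(t_0)\ge-C(h^2/\tau+\tau e)$ if $t_0$ is the initial time, and $I(t_0)\le C(h^2/\tau+\tau e)$ if $t_0$ is the final time.

It remains to identify $I(t_0)$. On $[x_-,x_+]$ at time $t_0$ we have $A=A_0+O(b)$ and $\pi=O(b)$. In particular $x_\pm=x_0\pm h+O(bh)$. Constants cancel in $I$, so
\[
I(t_0)=\int_{x_0}^{x_+}A\pi\,dx-\int_{x_-}^{x_0}A\pi\,dx=A_0h\big(\Delta_hv(t_0,x_0)+O(b^2)\big).
\]
Since $v=w_i(U)+O(a)$, division by $A_0h$ completes the proof. \qed

To recover increments from $\Delta_h$ we use that, for bounded continuous $f$,
\begin{equation}\label{tele}
|f(x+h)-f(x)|\le\sum_{j\ge0}\|\Delta_{2^{-j}h}f\|_\infty .
\end{equation}
Indeed, let $f^h(x)$ be the mean of $f$ on $[x,x+h]$. Then $f^h(x+h)-f^h(x)=\Delta_hf(x+h)$ and $f^{2h}(x)-f^h(x)=\frac12\Delta_hf(x+h)$. Summing the second identity over the scales $2^{-j}h$, $j\ge1$, at both $x$ and $x+h$, we get \eqref{tele}.

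\medskip\noindent{\bf Proof of Theorem \ref{reg}.}
Since $U$ is bounded, we may assume that its H\"older exponent satisfies $\beta\le s$. We first allow the constants to depend on $\beta$. For $M\ge1$ and $\eps,\Lambda>0$ put
\[
\Omega_\Lambda(t,h):=\frac{\Lambda h}{d(t)}+\eps\Big(\frac{\Lambda h}{d(t)}\Big)^\beta+Mh^s .
\]
We call $\Lambda$ admissible if $\omega\le\Omega_\Lambda$ for all $0<t<T$ and $h>0$. For fixed $\eps$, every sufficiently large $\Lambda$ is admissible, because $U$ is H\"older continuous and $d\le1$.

We claim that there are $M$, $\Lambda_0$ and $\eps_0$, independent of $U$ and $T$, with the following property: if $\eps\le\eps_0$ and $\Lambda\ge\Lambda_0$ is admissible, then $\Lambda/2$ is admissible. By repeated halving and monotonicity in $\Lambda$, it follows that $\Lambda_0$ is admissible. Letting $\eps\to0$ then gives the estimate.

To prove the claim, let $L\ge1$, $\eta\in(0,1)$ and $\delta\in(0,\delta_0/2]$ be parameters to be chosen, and require $\Lambda_0\ge2L$. Fix $t_0\in(0,T)$ and write $\Omega(h)=\Omega_\Lambda(t_0,h)$. Note that $\Omega(\theta h)\le\theta^\beta\Omega(h)$ for $0<\theta\le1$. Define $h_0$ by $\Omega(h_0)=\delta$; then $h_0\le1$.

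For $h\le h_0$ take
\[
\ell=\eta h,\qquad \tau=\frac{Lh}{\Omega(h)}\le\frac{L\,d(t_0)}\Lambda\le\frac{d(t_0)}2 .
\]
If $|t-t_0|\le\tau$, then $d(t)\ge d(t_0)/2$, and so $\omega(t,\cdot)\le2\Omega$. We apply Proposition \ref{key} on $[t_0-\tau,t_0]$ and on $[t_0,t_0+\tau]$, with $b\le2\Omega(h)\le\delta_0$ and $a\le2\eta^\beta\Omega(h)$. Since $\Omega(h)\le\delta$ and $h^s\le\Omega(h)/M$, we get
\[
|\Delta_hw_i(t_0,\cdot)|\le C\Big[\frac1L+\eta^\beta+\delta+L\eta^{2\beta}+\frac L{\eta^2}\Big(\delta+\frac1M\Big)\Big]\Omega(h).
\]
The bracket can be made as small as we wish by choosing $L$, then $\eta$, and then $\delta$ and $M$. In view of \eqref{tele}, we can fix these parameters so that
\begin{equation}\label{small}
\omega(t_0,h)\le\frac1{12}\Omega(h)\qquad\mbox{for }h\le h_0 .
\end{equation}

For $h>h_0$, subadditivity and \eqref{small} give $\omega(t_0,h)\le h\delta/(6h_0)$. Choose $\eps_0=\delta/4$, and require also $\Lambda_0\ge\delta(3M/\delta)^{1/s}$. Since $\Lambda h_0/d(t_0)\le\delta\le1$, the middle term of $\Omega(h_0)$ is less than $\delta/3$. So either $\Lambda h_0/d(t_0)\ge\delta/3$ or $Mh_0^s\ge\delta/3$. In both cases $\delta/h_0\le3\Lambda/d(t_0)$, and hence
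\[
\omega(t_0,h)\le\frac{\Lambda h}{2d(t_0)}\qquad\mbox{for }h>h_0 .
\]
Altogether $\omega\le\frac12\Omega_\Lambda\le\Omega_{\Lambda/2}$, which proves the claim.

We now know that $U$ is a H\"older solution with exponent $s$ on each interval $[t',T-t']$, $t'>0$. Repeating the argument there with $\beta=s$ and letting $t'\to0$ removes the dependence on $\beta$. \qed

\section{Compressive data break down}

\subsection{Transport of the Riemann invariants}

With Theorem \ref{reg} at hand, the bounds of Lemma \ref{moll} improve.

\begin{lem}\label{better}
There is $c_*\in(0,1]$ such that the following holds. Let $U$ be a H\"older solution on $[0,T]$ with values in $Q$. Suppose that $d(t)\ge\tau$ on $J$ and that $\tau^{1/\alpha}\le\ell\le c_*\tau$. Then Lemma \ref{moll} applies, and on $J\times\R$ we have
\begin{gather}
|V-U|\le C\frac\ell\tau,\qquad |V_x|\le\frac C\tau,\qquad |E|\le C\Big(\frac\ell{\tau^2}+\tau^{-\alpha}\Big),\label{b1}\\
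|G(t,x+z)-G(t,x)|\le C\Big(\frac\ell{\tau^2}+\frac{|z|^s}\tau\Big)\qquad\mbox{for }|z|\le1.\label{b2}
\end{gather}
\end{lem}
\proof
The condition $\tau\le\ell^\alpha$ means that $\ell^s\le\ell/\tau$. So Theorem \ref{reg} gives $\omega(t,\ell)\le C\ell/\tau$, which is at most $\delta_0$ if $c_*$ is small. By \eqref{mollest} we get the first two bounds, and also $|R_x|\le C\ell/\tau^2$.

The functions $f=B(U)_\ell$ and $g(U)_\ell$ are bounded and have Lipschitz constant $O(1/\tau)$. Applying \eqref{interp} to $f$ with $r=\tau$ gives $|S|\le C\tau^{-\alpha}$. Applying it to $f(\cdot+z)-f$ with $r=|z|$ gives $|S(x+z)-S(x)|\le C|z|^s/\tau$. Finally, the increment of $\nabla w_i(V)$ is at most $C\min\{1,|z|/\tau\}\le C(|z|/\tau)^s$. Its product with $|S|$ is therefore $O(|z|^s/\tau)$. \qed

\noindent{\bf Proof of Proposition \ref{transport}.}
If $\sigma$ exceeds a fixed positive constant, we take $x'=x$. So assume that $\sigma$ is small. We translate the time interval to $[0,\sigma]$ and cover its interior by the intervals
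\[
[\tau,2\tau]\quad\mbox{and}\quad[\sigma-2\tau,\sigma-\tau],\qquad \tau=2^{-j}\sigma,\quad j\ge2 .
\]
On each of them take $\ell=\tau^{1+s}$. Lemma \ref{better} applies, because $1+s\le1/\alpha$ and $\tau$ is small. By \eqref{law1} and \eqref{b1}, $v$ changes by $O(\tau^s)$ along a characteristic crossing the interval. The same is true of $w_i(U)=v+O(\tau^s)$.

Start from the point $x$ at the time lying at distance $2^{-j}\sigma$ from $t_1$. Follow the characteristics of the successive mollifications until the time at distance $2^{-j}\sigma$ from $t_2$, and call the final position $x_j'$. Then $|x_j'-x|\le C\sigma$. Summing a geometric series, we see that $w_i(U)$ has changed by at most $C\sigma^s$. Let $j\to\infty$ along a subsequence on which $x_j'$ converges, and use the continuity of $U$. \qed

\subsection{Collision of characteristics}

\noindent{\bf Proof of Theorem \ref{main}.}
(i) For any H\"older solution, the identity for $\partial_tU_\ell$ gives
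\[
\|U(t)-U(t')\|_\infty\le C_U\big(\ell^\beta+|t-t'|/\ell\big),\qquad \ell\le1,
\]
with $C_U$ depending on the solution. Thus $t\mapsto U(t)$ is continuous in $L^\infty$.

Let $[0,T_1]\subset[0,T]$ be the largest interval on which $U$ takes values in $Q$. Proposition \ref{transport} gives the inequalities of (i) for $t\le T_1$. Choose $T_0\le1$ so small that they keep $W(U)$ at a positive distance from $\partial Q$. By continuity, $T_1=T$.

\medskip
(ii) Put $m=w_i(0,x)-w_i(0,x+h)$ and $\mathcal E=h^s\log(1/h)$. Suppose that
\begin{equation}\label{contra}
m>C_0\Big(\frac hT+\mathcal E\Big).
\end{equation}
We shall reach a contradiction if $C_0$ is large. Since $m$ is bounded, $\mathcal E$, $h$ and $h/T$ are as small as we wish.

\medskip
\emph{Step 1: choice of the initial interval.}
Let $t_0=c_0h$, where $c_0\le1$ is so small that the displacement in Proposition \ref{transport} over $[0,t_0]$ is at most $h/4$. We obtain points $x_1<x_2$ with $x_2-x_1\le2h$ and
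\[
w_i(t_0,x_1)-w_i(t_0,x_2)\ge m-Ch^s\ge m/2 .
\]
Put $\mu=\mu_0m$, where $\mu_0\le1/2$ will be fixed below. Let $z_2$ be the first point after $x_1$ at which $w_i(t_0,\cdot)$ equals $w_i(t_0,x_1)-\mu$. Let $z_1$ be the last point of $[x_1,z_2]$ at which it equals $w_i(t_0,x_1)$. Then $0<z_2-z_1\le2h$, and
\begin{equation}\label{between}
-\mu\le w_i(t_0,z)-w_i(t_0,z_1)\le0\qquad\mbox{for }z\in[z_1,z_2],
\end{equation}
with equality on the left at $z=z_2$.

Let $A_-\le A\le A_+$ and $\kappa\ge2c_1$ be the bounds on $Q'$, with $A_-,c_1>0$. Set
\[
L=\frac{8A_+}{A_-},\qquad N_1=\frac{16A_+}{c_1},\qquad t_*=\frac{N_1h}\mu .
\]
We shall fix $\mu_0$ first and $C_0$ afterwards. For small $\mu_0$ we have $t_*\ge2t_0$. For large $C_0$, \eqref{contra} gives $t_*\le\min\{T/4,h^\alpha\}$, and also $h^s\le c_*$ and $Lh\le1$.

\medskip
\emph{Step 2: the drop persists.}
Cover $[t_0,t_*]$ by the intervals $[\tau,2\tau]$ with $\tau=2^jt_0\le t_*$, $j\ge0$. There are $O(\log(1/h))$ of them, and $d(t)=t\ge\tau$ on each. On $[\tau,2\tau]$ we mollify at the scale $\ell=h^s\tau$. Since $\tau\le h^\alpha$, we have $\ell\ge\tau^{1/\alpha}$, so Lemma \ref{better} applies. At the junction of two intervals, $V$ jumps by $O(h^s)$.

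Let $X(t,z)$ be the concatenated characteristic with $X(t_0,z)=z$. For each $t$, it is an increasing homeomorphism in $z$. Write $X_1,X_2$ for the curves starting at $z_1,z_2$. Let $[t_0,t_1]\subset[t_0,t_*]$ be the largest interval on which $X_2-X_1\le Lh$, and put
\[
\pi(t,x):=v(t,x)-v(t,X_1(t)).
\]
Let $z\in[z_1,z_2]$ and $t\le t_1$. By \eqref{law1} and \eqref{b2}, the quantity $\pi(t,X(t,z))$ changes by $O(h^s)$ on each dyadic interval. It also changes by $O(h^s)$ at each junction. Hence
\[
\pi(t,X(t,z))=w_i(t_0,z)-w_i(t_0,z_1)+O(\mathcal E).
\]
For large $C_0$ the error is at most $\mu/2$. So \eqref{between} gives, for $t\in[t_0,t_1]$,
\begin{equation}\label{drop}
|\pi|\le2\mu\quad\mbox{on }[X_1,X_2],\qquad \pi(t,X_2)\le-\mu/2 .
\end{equation}

\medskip
\emph{Step 3: the curves meet.}
Consider the weighted distance
\[
H(t):=\int_{X_1(t)}^{X_2(t)}A\,dx>0,\qquad H(t_0)\le2A_+h .
\]
Between junctions, \eqref{law2} and an integration by parts give
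\[
\dot H=(\kappa\pi)(t,X_2)-\int_{X_1}^{X_2}\kappa_x\pi\,dx+\int_{X_1}^{X_2}\nabla A_i\cdot E\,dx .
\]
By \eqref{b1} and \eqref{drop}, on $[t_0,t_1]$ we have
\[
\dot H\le-c_1\mu+C\Big(\frac{\mu+h^s}t+t^{-\alpha}\Big)H .
\]
At each junction $H$ is multiplied by at most $1+Ch^s$.

Let $\Gamma(t)\ge1$ be the product of these factors up to time $t$ and of the integrating factor of the last inequality. Then
\[
\log\Gamma(t)\le C\mu\log\frac{N_1}{c_0\mu}+C\mathcal E+Ch^{\alpha s}.
\]
Since $\mu\le C\mu_0$, we can fix $\mu_0$, and then $C_0$, so that $\Gamma\le2$. It follows that
\begin{equation}\label{final}
\frac{H(t)}{\Gamma(t)}\le2A_+h-\frac{c_1\mu}2(t-t_0),\qquad t_0\le t\le t_1 .
\end{equation}
In particular $H\le4A_+h$, so $X_2-X_1\le Lh/2$. By continuity, $t_1=t_*$. But $t_*-t_0\ge t_*/2$, so at $t=t_*$ the right-hand side of \eqref{final} is at most $2A_+h-c_1N_1h/4<0$. This contradicts $H>0$. \qed

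\subsection{The Euler--Riesz system}

We use the local theory of \cite{cj}. For periodic data in $H^j$, $j\ge2$, with strictly positive density, \eqref{er} has a unique local solution in $H^j$. It can be continued as long as its $H^j$ norm and $1/\rho$ remain bounded. This is stated in \cite{cj} for $1\le\gamma\le5/3$, and Remark 4.3 there removes the restriction on $\gamma$ for densities bounded away from zero.

\medskip\noindent{\bf Proof of Corollary \ref{riesz}.}
In the variables $U=(\rho,u)$, system \eqref{er} has the form \eqref{sys} with $g=0$ and $B(U)=(0,\rho)$. The kernel is a multiple of $\operatorname{sgn}(z)|z|^{-1-\alpha}$. The Riemann invariants are $w_\pm$, the speeds are $\lambda_\pm=u\pm\sqrt{p'(\rho)}$, and $\partial\lambda_\pm/\partial w_\pm=(\gamma+1)/4$. So (H) holds on every open box when $\gamma=1$, and on every open box contained in $\{w_+>w_-\}$ when $\gamma>1$.

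By assumption, we can choose such a box $\mathcal O$, and $Q_0\subset\operatorname{int}Q$ inside it, so that $Q_0$ contains a neighbourhood of the range of $(\bar w_-,\bar w_+)$. One of the functions $\bar w_\pm$ is nonconstant and periodic. It therefore drops by some $2m_0>0$ over some interval of length $h_0$. For small $\eps$ the data take values in $Q_0$, and the corresponding invariant drops by at least $m_0$ over the distance $h_0/N$. For large $N$, \eqref{crit} holds. Corollary \ref{break} gives $T^*\le C/N$ and the bounds on $\rho$ and $u$.

It remains to show that $\Theta(t):=\|(\rho_x,u_x)(t)\|_\infty$ is not integrable on $[0,T^*)$. We use the modified energy of \cite{cj}. Fix $j\ge2$ and put
\[
f=\partial_x^j\rho,\qquad \psi=\partial_x^ju,\qquad Y=\|f\|_2^2+\|\psi\|_2^2 .
\]
Let $\chi=p'(\rho)/\rho$, and let $\mathcal M=|D|^{\alpha-1}$, taken to vanish on constants. All integrals in $x$ are over one period. The standard commutator estimates give
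\[
f_t+uf_x+\rho\psi_x=e_1,\qquad \psi_t+u\psi_x+\chi f_x=c_K\mathcal Mf_x+e_2,
\]
with $\|e_1\|_2+\|e_2\|_2\le C\Theta Y^{1/2}$. Hence
\[
\frac d{dt}\int(\chi f^2+\rho\psi^2)=2c_K\int\rho\psi\,\mathcal Mf_x+O(\Theta Y).
\]
The operator $\mathcal M$ is bounded and self-adjoint on $L^2$. Integrating by parts and using the equation for $f$, we find
\[
\int\rho\psi\,\mathcal Mf_x=\frac12\frac d{dt}\int f\mathcal Mf-\int uf\,\mathcal Mf_x+O(\Theta Y).
\]
The kernel $k_0$ of $\mathcal M\partial_x$ is odd and is $O(|z|^{-1-\alpha})$. Therefore
\[
\int uf\,\mathcal Mf_x=\frac12\int_\R k_0(z)\int\big(u(x)-u(x+z)\big)f(x)f(x+z)\,dx\,dz=O(\Theta Y).
\]
Thus $Y_1:=\int(\chi f^2+\rho\psi^2-c_Kf\mathcal Mf)$ satisfies $\dot Y_1\le C\Theta Y$.

Since $\mathcal M$ has negative order and $\rho$ is bounded, $|\int f\mathcal Mf|\le\theta\|f\|_2^2+C_\theta$ for every $\theta>0$. So $Y_1+C'$ is comparable to $Y+1$ for a suitable constant $C'$. If $\Theta$ were integrable on $[0,T^*)$, Gronwall's lemma would bound every $H^j$ norm up to $T^*$. The solution would then extend past $T^*$, a contradiction. \qed

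\end{document}
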